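\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{example}{Example}

\allowdisplaybreaks
\newcommand{\pr}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbb I}

\title{Boot-AVT Revisited: A Short Proof of Asymptotic Anytime Validity via Lindeberg Replacement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Boot-AVT is a sequential test for degenerate $U$-statistics whose bootstrap critical value is recomputed after every observation.
Liu, Feng, Peng and Wang showed that its critical values are strongly consistent and that its size over an unbounded horizon tends to $\alpha$ at an explicit rate.
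We give a short, self-contained proof of this theorem.
A single Lindeberg replacement approximates a penalized maximum over a window of sample sizes.
Applied to the data, it handles the test statistic.
Applied to one and to two bootstrap replications, it gives the mean and variance of the bootstrap distribution function, so no conditional limit theorem is needed.
The proof dispenses with absolute summability of the eigenvalues and removes an iterated logarithm from the error bound.
It also covers the test with multiple kernels.
\end{abstract}

\section{Introduction}

A test that is repeated as data arrive must control the probability of ever rejecting a true null hypothesis.
One approach postpones monitoring until a large sample size $m$ and calibrates the boundary with a limiting process \citep{robbins1970,waudby2024}.
For degenerate $U$-statistics, such as the maximum mean discrepancy \citep{gretton2012}, this process is a Gaussian chaos with unknown eigenvalues.
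\citet{caihuli2026} estimate the eigenvalues, while \citet{licaihu2026} reweight the statistic to obtain a Gaussian limit.

\citet{liu2026} introduced Boot-AVT, which uses time inversion to relate a maximum over future sample sizes to a maximum over past ones, and then bootstraps the latter.
Their main result, Theorem~4, proves strong consistency of the critical values and bounds the size distortion.
They reach it by way of a functional limit theorem and three theorems on boundaries with oracle critical values, all under the assumption that the eigenvalues are absolutely summable.
We know of no other proof.
The text available to us does not include their proofs, so our comparison is with the route it describes, and individual estimates may overlap with theirs.

Our proof rests on the observation that the test and its bootstrap pose the same approximation problem.
If the multipliers are regarded as part of the observations, the leading term of a bootstrap statistic is again a degenerate $U$-statistic of an i.i.d.\ sample.
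The square of the bootstrap distribution function is the conditional distribution function of a maximum over two replications.
One unconditional approximation for maxima of such statistics therefore gives everything that is needed about their distributions.

The devices involved have a history.
Lindeberg replacement for multilinear forms goes back to \citet{rotar1979}, and \citet{chatterjee2005} combined replacement with a smooth maximum to treat the maximum of a random walk.
\citet{huang2023} apply the method to degree-two $U$-statistics, and \citet{koike2023} to maxima of homogeneous sums.
Closest to our replacement step is \citet{caihu2026}, who treat maxima of many canonical $U$-statistics at one sample size, with no eigenvalue tail condition but with moments of all orders.
The use of two replications is due to \citet{hoeffding1952} for permutation tests and is developed for the bootstrap by \citet{bucher2019}.
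\citet{boniece2025} obtain open-ended monitoring limits for related statistics with only square summable eigenvalues.
The procedure and the time-inversion identity belong to \citet{liu2026}, who also state the regularity properties of the limit law that we reprove below, including the H\"older exponent $1/5$.

This paper makes three contributions.
\begin{enumerate}[label=(\roman*)]
\item We prove the theorem of \citet{liu2026} from one replacement argument and one martingale moment inequality.
The proof uses no spectral truncation, functional limit theorem, strong approximation or conditional central limit theorem.
\item We obtain a stronger statement.
No condition is imposed on the eigenvalues, and the leading error term $(\log\log m)^{1/2}(\log m)^{-p/2}$ becomes $(\log m)^{-p/2}$.
\item We obtain the same improvements for Boot-AVT-Multi by the same proof.
\end{enumerate}

Section~\ref{sec:prelim} recalls the test.
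Section~\ref{sec:method} states the approximations and the main theorem, and Section~\ref{sec:multi} treats multiple kernels.
Complete proofs are in the Appendix.

\section{Preliminaries}\label{sec:prelim}

Let $X_1,X_2,\ldots$ be i.i.d., let $h$ be a symmetric kernel of degree $q\ge2$, and write $U_{k,q}(h)$ for the average of $h$ over all $q$-subsets of $X_1,\ldots,X_k$.
All probabilities are computed under the null hypothesis, which specifies $\E h(X_1,\ldots,X_q)=\theta_0$.
As in \citet{liu2026}, the kernel is degenerate of order two under this hypothesis: $\E\{h(X_1,\ldots,X_q)\mid X_1\}=\theta_0$, and the second canonical function
\[
g(X_1,X_2)=\E\{h(X_1,\ldots,X_q)\mid X_1,X_2\}-\theta_0
\]
is not almost surely zero.
The test statistic is $T_k=k\{U_{k,q}(h)-\theta_0\}/\binom q2$.

\begin{assumption}\label{ass:kernel}
For some $p>2$, $\E|h(X_1,\ldots,X_q)|^p<\infty$.
\end{assumption}

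\begin{assumption}\label{ass:mult}
The multipliers $\xi_i^{(b)}$, $i,b\ge1$, are i.i.d.\ and independent of the data, with mean zero, unit variance and finite $p$th absolute moment.
\end{assumption}

Among the $q$-subsets of $X_1,\ldots,X_k$, let $\widehat g_{k,i}$ be the average of $h$ over those containing $X_i$, and $\widehat g_{k,ij}$ the average over those containing both $X_i$ and $X_j$.
The $b$th bootstrap replication is
\[
T_k^{*,b}=\frac2{k-1}\sum_{i<j\le k}\xi_i^{(b)}\xi_j^{(b)}
\{\widehat g_{k,ij}-\widehat g_{k,i}-\widehat g_{k,j}+U_{k,q}(h)\},
\qquad k\ge q.
\]
Fix $\alpha\in(0,1)$ and $c>0$, and define the future and past maxima
\[
L_m=\sup_{k\ge m}\{T_k-c\log(k/m)\},\qquad
H_n^{*,b}=\max_{q\le k\le n}\{T_k^{*,b}+c\log(k/n)\}.
\]
We omit $b$ when $b=1$.
Let $\pr^*$ and $\E^*$ refer to conditioning on the whole data sequence, and put $F_n^*(x)=\pr^*(H_n^*\le x)$.
Given deterministic positive integers $B_n$, let $\widehat F_n$ be the empirical distribution function of $H_n^{*,1},\ldots,H_n^{*,B_n}$.
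The critical value and stopping time of Boot-AVT are
\[
\widehat\kappa_n=\inf\{x:\widehat F_n(x)\ge1-\alpha\},\qquad
\tau_m=\inf\{n\ge m:T_n-c\log(n/m)>\widehat\kappa_n\}.
\]

Let $g(x,y)=\sum_\ell\lambda_\ell\psi_\ell(x)\psi_\ell(y)$ be the spectral expansion in $L^2$, with nonzero $\lambda_\ell$ and centered orthonormal $\psi_\ell$.
Then $\sum_\ell\lambda_\ell^2=\E g^2<\infty$.
For independent standard Brownian motions $W_\ell$, set
\[
Q(t)=\sum_\ell\lambda_\ell\{W_\ell^2(t)/t-1\},\qquad
F(x)=\pr\Bigl(\sup_{0<s\le1}\{Q(s)+c\log s\}\le x\Bigr),
\]
and let $\kappa=\inf\{x:F(x)\ge1-\alpha\}$.
\citet{liu2026} assume in addition that $\sum_\ell|\lambda_\ell|<\infty$.
This does not follow from Assumption~\ref{ass:kernel}.

\begin{example}[Logarithmic kernel]
Let $X_i$ be uniform on $[0,1]$.
The kernel
\[
g(x,y)=-2\log|2\sin\{\pi(x-y)\}|=\sum_{\ell\ge1}2\ell^{-1}\cos\{2\pi\ell(x-y)\}
\]
is degenerate and has moments of all orders.
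Its nonzero eigenvalues are $1/\ell$, each with multiplicity two.
\end{example}

Throughout, $\|\cdot\|_r$ is the $L^r$ norm.
The letter $C$ denotes finite constants that may depend on the distributions, the kernels, $p$, $c$, $\alpha$ and a fixed lower threshold $x_0$, but not on sample sizes or on $x\ge x_0$.

\section{Methodology}\label{sec:method}

We first approximate penalized maxima over windows of sample sizes near $n$.
We then account for the sample sizes outside the windows and deduce the validity of the test.

\subsection{Gaussian chaos approximation on a window}\label{sec:window}

To accommodate two replications, we work with a finite family of kernels.
Let $Y_1,Y_2,\ldots$ be i.i.d.\ in any measurable space.
Let $g_1,\ldots,g_J$ be symmetric kernels of degree two with $\E\{g_j(Y_1,Y_2)\mid Y_1\}=0$ and $0<\|g_j(Y_1,Y_2)\|_p<\infty$.
Denote their nonzero eigenvalues by $\lambda_{j\ell}$ and their eigenfunctions by $\psi_{j\ell}$.
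Take jointly Gaussian Brownian motions $W_{j\ell}$, independent of the $Y_i$, with
\[
\E\{W_{j\ell}(s)W_{j'\ell'}(t)\}=\min(s,t)\,\E\{\psi_{j\ell}(Y_1)\psi_{j'\ell'}(Y_1)\}.
\]
Define
\[
Q_j(t)=\sum_\ell\lambda_{j\ell}\{W_{j\ell}^2(t)/t-1\},\qquad
\bar Q=\max_{j\le J}Q_j,\qquad
\bar H=\sup_{0<s\le1}\{\bar Q(s)+c\log s\},
\]
and let $\bar F$ be the distribution function of $\bar H$.
For the single kernel $g$, we have $\bar F=F$.
The transformations $W(t)\mapsto a^{-1/2}W(at)$ and $W(t)\mapsto tW(1/t)$ preserve the covariance above.
Hence, as processes on $(0,\infty)$,
\begin{equation}\label{eq:inv}
\{\bar Q(at)\}\overset d=\{\bar Q(t)\}\overset d=\{\bar Q(1/t)\},\qquad a>0.
\end{equation}

\begin{lemma}\label{lem:law}
There are constants $C,\mu>0$ such that, for all $x\in\mathbb R$ and $u>0$,
\[
1-\bar F(x)\le Ce^{-\mu x},\qquad \bar F(x+u)-\bar F(x)\le Cu^{1/5}.
\]
Moreover, $\bar F$ is strictly increasing on $\{x:0<\bar F(x)<1\}$.
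\end{lemma}

The windows are determined by
\[
\bar p=\min(p,3),\qquad \gamma=(\bar p-2)/20,\qquad
K_n=\lfloor n^{1-\gamma}\rfloor,\qquad N_n=\lceil n^{1+\gamma}\rceil.
\]
The next proposition is the only distributional approximation in the paper.

\begin{proposition}\label{prop:window}
Let $S_{j,k}$ be random variables with $\|S_{j,k}-kU_{k,2}(g_j)\|_p=O(k^{-1/2})$ for each $j$, where $U_{k,2}$ is computed from $Y_1,\ldots,Y_k$.
Let $I_n$ be either $[K_n,n]$ or $[n,N_n]$.
For every $x_0$, there are $C,\delta>0$ such that, for all large $n$,
\[
\sup_{x\ge x_0}\Bigl|\pr\Bigl(\max_{j\le J,\,k\in I_n}\{S_{j,k}-c|\log(k/n)|\}\le x\Bigr)-\bar F(x)\Bigr|\le Cn^{-\delta}.
\]
\end{proposition}

The proof exchanges each observation for a vector of Brownian increments.
Since a $U$-statistic has no diagonal terms, it is affine in the vector being exchanged, and the error is controlled by the $L^p$ norm of the kernel.
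This is why the eigenfunctions need neither be truncated nor be bounded individually.

\subsection{Bootstrap consistency and asymptotic size}\label{sec:boot}

The leading terms of $T_k$ and $T_k^*$ are
\[
V_k=\frac2{k-1}\sum_{i<j\le k}g(X_i,X_j),\qquad
V_k^*=\frac2{k-1}\sum_{i<j\le k}\xi_i\xi_jg(X_i,X_j).
\]

\begin{lemma}\label{lem:mom}
Under Assumptions~\ref{ass:kernel} and~\ref{ass:mult}, there is an integrable function $Z\ge0$ of the data such that, for all $n\ge q$,
\begin{enumerate}[label=(\roman*)]
\item $\|T_n-V_n\|_p+\|T_n^*-V_n^*\|_p\le Cn^{-1/2}$;
\item $\E\max_{n\le k\le2n}|T_k|^p\le C$;
\item $\E^*\max_{q\le k\le n}|T_k^*|^p\le C\log n+Z$.
\end{enumerate}
\end{lemma}

Because $p>2$, the $p$th powers of the bounds in (i) are summable.
A union bound thus disposes of the estimated kernel, even though it changes with the sample size.
Parts (ii) and (iii) control the sample sizes outside the windows.

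\begin{proposition}\label{prop:limits}
Suppose Assumptions~\ref{ass:kernel} and~\ref{ass:mult} hold, and let $\rho_m=(\log m)^{-p/2}$.
For every $x_0$, there is $C_0<\infty$ such that, for all large $m$,
\begin{align}
\sup_{x\ge x_0}|\pr(L_m\le x)-F(x)|&\le C_0\rho_m,\label{eq:future}\\
\sup_{x\ge x_0}\pr\Bigl(\sup_{n\ge m}|F_n^*(x)-F(x)|>C_0\rho_m\Bigr)&\le C_0\rho_m.\label{eq:past}
\end{align}
\end{proposition}

Using these bounds at just two values of $x$ gives the main theorem.

\begin{theorem}\label{thm:main}
Suppose Assumptions~\ref{ass:kernel} and~\ref{ass:mult} hold and $\underline b_m=\inf_{n\ge m}B_n/\log(n+1)\to\infty$.
Then $\sup_{n\ge m}|\widehat\kappa_n-\kappa|\to0$ almost surely as $m\to\infty$.
Moreover, there is $C<\infty$ such that, for all large $m$,
\begin{equation}\label{eq:main}
|\pr(\tau_m<\infty)-\alpha|\le C(\log m)^{-p/2}+(2/\underline b_m)^{1/2}+2/(3m^3).
\end{equation}
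\end{theorem}

Theorem~\ref{thm:main} contains Theorem~4 of \citet{liu2026}.
Their bound has the same two Monte Carlo terms and the larger first term $C\{\log\log(m+1)\}^{1/2}\{\log(m+1)\}^{-p/2}$.

\section{Extensions to multiple kernels}\label{sec:multi}

Let $h_1,\ldots,h_J$ be kernels of degrees $q_1,\ldots,q_J$, each degenerate of order two under the null hypothesis, and let $s_1,\ldots,s_J>0$ be fixed scales.
Form $T_{j,k}$ and $T_{j,k}^{*,b}$ from $h_j/s_j$ as in Section~\ref{sec:prelim}, using the same multipliers for every $j$.
Boot-AVT-Multi is the procedure of Section~\ref{sec:prelim} with
\[
q=\max_jq_j,\qquad T_k=\max_jT_{j,k},\qquad T_k^{*,b}=\max_jT_{j,k}^{*,b}.
\]
Now let $F$ be the function $\bar F$ associated with the second canonical functions of $h_1/s_1,\ldots,h_J/s_J$, and let $\kappa$ be its $(1-\alpha)$-quantile.

\begin{theorem}\label{thm:multi}
Suppose each $h_j$ satisfies Assumption~\ref{ass:kernel}, Assumption~\ref{ass:mult} holds, and $\underline b_m\to\infty$.
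Then the conclusions of Theorem~\ref{thm:main} hold for Boot-AVT-Multi.
In addition, $\sup_x|F_n^*(x)-F(x)|\to0$ almost surely.
\end{theorem}

This contains Theorem~5 of \citet{liu2026}, again with no condition on the eigenvalues.

\section{Concluding remarks}

The validity of Boot-AVT follows from an unconditional approximation for finitely many canonical kernels, together with $p$th moment bounds.
The approximation error inside the windows is polynomial.
The logarithmic term in \eqref{eq:main} comes from the sample sizes outside them, and we do not claim that it is optimal.
We have not revisited the power results of \citet{liu2026} or their polynomial bounds for oracle critical values, and none of those results is used here.

\appendix
\section{Proofs}

\subsection{A moment inequality}

We use the following form of Burkholder's inequality \citep{burkholder1973}.
If $r>1$ and $D_1,\ldots,D_N$ are martingale differences in $L^r$, then $\E\max_k|D_1+\cdots+D_k|^r\le C_r\E(\sum_iD_i^2)^{r/2}$.
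Put $\bar r=\min(r,2)$.
Minkowski's inequality for $r\ge2$, or subadditivity of $t^{r/2}$ for $r<2$, gives
\begin{equation}\label{eq:burk}
\bigl\|\max_k|D_1+\cdots+D_k|\bigr\|_r^{\bar r}\le C\sum_i\|D_i\|_r^{\bar r}.
\end{equation}

\begin{lemma}\label{lem:max}
Let $Y_1,\ldots,Y_N$ be independent.
For each $d$-subset $I$ of $\{1,\ldots,N\}$, let $f_I\in L^r$ be a function of $(Y_i)_{i\in I}$ that integrates to zero in each argument.
Then, with $C$ depending only on $r$ and $d$,
\[
\Bigl\|\max_{k\le N}\Bigl|\sum_{I\subseteq\{1,\ldots,k\}}f_I\Bigr|\Bigr\|_r^{\bar r}\le C\sum_I\|f_I\|_r^{\bar r}.
\]
\end{lemma}

\begin{proof}
Grouping the terms by their largest index gives martingale differences.
Within a group, grouping by the next largest index again gives martingale differences, once the variables whose indices are already fixed are added to the filtration.
Apply \eqref{eq:burk} $d$ times.
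\end{proof}

For a symmetric kernel $f\in L^r$ of degree $d$, the Hoeffding decomposition \citep[Chapter~5]{serfling1980} reads
\[
U_{k,d}(f)-\E f=\sum_{i=1}^d\binom diU_{k,i}(f^{(i)}).
\]
Each $f^{(i)}$ integrates to zero in every argument and is a fixed linear combination of conditional expectations of $f$.
Lemma~\ref{lem:max} therefore gives, for $k\ge d$,
\begin{equation}\label{eq:ustat}
\|U_{k,i}(f^{(i)})\|_r\le Ck^{-i(1-1/\bar r)}\|f\|_r,\qquad
\|U_{k,d}(f)-\E f\|_r\le Ck^{-(1-1/\bar r)}\|f\|_r,
\end{equation}
where $C$ depends only on $r$ and $d$.

\subsection{Proof of Lemma~\ref{lem:law}}

The process $M_j(t)=tQ_j(t)=\sum_\ell\lambda_{j\ell}\{W_{j\ell}^2(t)-t\}$ is an $L^2$-convergent sum of independent continuous martingales.
By Doob's inequality it has a continuous martingale version, which we use.
Applying \eqref{eq:burk} to the series in $\ell$ gives $\|M_j(1)\|_p\le C$ and $\|M_j(t)-M_j(1)\|_p\le C(t-1)^{1/2}$ for $1\le t\le2$.
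Now write $Q_j(u)-Q_j(1)=\{M_j(u)-M_j(1)\}/u-(1-1/u)M_j(1)$.
Doob's inequality and scaling yield
\begin{equation}\label{eq:osc}
\Bigl\|\sup_{s\le u\le t}|Q_j(u)-Q_j(s)|\Bigr\|_p\le C\{(t-s)/s\}^{1/2},\qquad 0<s\le t\le2s.
\end{equation}

\emph{Tail bound.}
Since $\sum_\ell\lambda_{j\ell}^2<\infty$, the product $\prod_\ell e^{-v\lambda_{j\ell}}(1-2v\lambda_{j\ell})^{-1/2}$, which bounds $\E e^{vM_j(1)}$, is finite for small $|v|$.
By scaling, there is $\mu>0$ with $\E e^{\mu|M_j(e)|}<\infty$ for every $j$.
Doob's inequality gives $\pr\{\sup_{1\le t\le e}\bar Q(t)>y\}\le Ce^{-\mu y}$.
Splitting $(0,1]$ into the intervals $[e^{-i-1},e^{-i}]$ and using \eqref{eq:inv}, we obtain
\[
1-\bar F(x)\le\sum_{i\ge0}Ce^{-\mu(x+ci)}\le Ce^{-\mu x}.
\]
In particular, $\bar H$ is finite.

\emph{H\"older bound.}
By \eqref{eq:inv}, for each $a\in(0,1]$ the variable
\[
\bar H(a)=\sup_{0<s\le a}\{\bar Q(s)+c\log(s/a)\}
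\]
has distribution function $\bar F$.
It suffices to consider $u\le\min(1,c\log2)$.
Take $a=e^{-u/c}$.
Then $\bar H(a)-u$ is the supremum defining $\bar H$, restricted to $(0,a]$, so
\[
\bar F(x+u)-\bar F(x)=\pr\{\bar H(a)-u\le x<\bar H\}.
\]
On this event, $\bar Q(a)\le x+u$ and $\bar Q(s)>x$ for some $s\in(a,1]$.
Thus $x-\omega<\bar Q(a)\le x+u$, where $\omega=\sup_{a\le s\le1}|\bar Q(s)-\bar Q(a)|$.
By \eqref{eq:osc}, $\E\omega^2\le Cu$.

Each $Q_j(a)$ is a nonzero multiple of a $\chi_1^2$ variable plus an independent variable, and the $\chi_1^2$ density is at most $t^{-1/2}$.
Hence $\bar Q(a)$ falls in any interval of length $\eta$ with probability at most $C\eta^{1/2}$.
Distinguishing whether $\omega\le u^{2/5}$ gives
\[
\bar F(x+u)-\bar F(x)\le C(u^{2/5}+u)^{1/2}+Cu/u^{4/5}\le Cu^{1/5}.
\]

\emph{Strict monotonicity.}
Suppose $\bar F(x)=\bar F(y)$ with $x<y$.
Almost surely, $\bar H(a)\notin(x,y)$ for every rational $a\in(0,1]$.
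The path $a\mapsto\bar H(a)$ is continuous, so it stays on one side of $(x,y)$.
Up to a null set, $\{\bar H\le x\}$ therefore equals $\{\limsup_{a\downarrow0}\bar H(a)\le x\}$.
The latter event is determined by the Brownian motions on $[0,a]$ for every $a>0$.
It is thus independent of all their increments over intervals bounded away from zero, and these increments determine the paths.
So the event is independent of itself, as in Blumenthal's zero--one law, and $\bar F(x)\in\{0,1\}$.
\qed

\subsection{Proof of Proposition~\ref{prop:window}}

Write $K=K_n$ and $N=N_n$.
The vectors
\[
y_i=(\psi_{j\ell}(Y_i))_{j,\ell},\qquad w_i=(W_{j\ell}(i)-W_{j\ell}(i-1))_{j,\ell},\qquad i\ge1,
\]
are independent and centered, and all have the same covariance.
For two distinct vectors $z,z'$ among them, the series $\langle z,z'\rangle_j=\sum_\ell\lambda_{j\ell}z_{j\ell}z'_{j\ell}$ converges in $L^2$ and is centered in each argument.
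We claim that
\begin{equation}\label{eq:pair}
\|\langle z,z'\rangle_j\|_p\le C.
\end{equation}
Indeed, $\langle y_1,y_2\rangle_j=g_j(Y_1,Y_2)$.
If $z'$ is Gaussian, then $\langle z,z'\rangle_j$ is conditionally normal given $z$, with variance $\sum_\ell\lambda_{j\ell}^2z_{j\ell}^2$.
For $z=y_1$ this variance is $\E\{g_j^2(Y_1,Y_2)\mid Y_1\}$, which lies in $L^{p/2}$.
For $z=w_1$ it lies in $L^{p/2}$ by Minkowski's inequality.

For a sequence $\mathbf z=(z_i)$ with each $z_i$ equal to $y_i$ or $w_i$, let $V(\mathbf z)$ be the array
\[
V_{j,k}(\mathbf z)=\frac2{k-1}\sum_{i<i'\le k}\langle z_i,z_{i'}\rangle_j,\qquad j\le J,\ k\in I_n.
\]
Then $V_{j,k}(\mathbf y)=kU_{k,2}(g_j)$.
For any array $v$ with these indices, put $A(v)=\max_{j,k}\{v_{j,k}-c|\log(k/n)|\}$ and $|v|_\infty=\max_{j,k}|v_{j,k}|$.

\emph{Step 1: replacement.}
Fix a smooth $\chi:\mathbb R\to[0,1]$ that equals one on $(-\infty,0]$ and zero on $[1,\infty)$.
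For $x\in\mathbb R$ and $\beta=n^\gamma$, define
\[
\Psi(v)=\chi\Bigl(\log\sum_{j,k}\exp\bigl[\beta\{v_{j,k}-c|\log(k/n)|-x\}\bigr]\Bigr).
\]
The argument of $\chi$ lies between $\beta\{A(v)-x\}$ and $\beta\{A(v)-x\}+\log(JN)$.
With $\varepsilon=\{1+\log(JN)\}/\beta$, it follows that
\begin{equation}\label{eq:smooth}
\one\{A(v)\le x-\varepsilon\}\le\Psi(v)\le\one\{A(v)\le x+\varepsilon\}.
\end{equation}
The derivatives of the argument of $\chi$ in a direction $u$ are the cumulants of $\beta u_{j,k}$ under a probability distribution on the indices.
Hence the $i$th derivative of $t\mapsto\Psi(v+tu)$ is bounded by $C(\beta|u|_\infty)^i$ for $i=1,2,3$.
The remainder in the second-order Taylor expansion of $\Psi(v+u)$ about $v$ is then at most
\[
C\min\{(\beta|u|_\infty)^2,(\beta|u|_\infty)^3\}\le C(\beta|u|_\infty)^{\bar p}.
\]

Replace $y_i$ by $w_i$ for $i=1,\ldots,N$ in turn.
At the $i$th replacement, $V(\mathbf z)=v+u(z_i)$, where $v$ does not involve $z_i$ and
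\[
u_{j,k}(z_i)=\frac{2\,\one(k\ge i)}{k-1}\sum_{i'\le k,\ i'\ne i}\langle z_i,z_{i'}\rangle_j.
\]
Given the other vectors, $u_{j,k}(z_i)$ is a linear form in $(z_{i,j\ell})_\ell$ with almost surely square summable coefficients.
So $u(y_i)$ and $u(w_i)$ have the same conditional mean and covariance, and the Taylor terms of order at most two cancel in expectation.
Lemma~\ref{lem:max} with $d=2$ and $f_I=0$ for $i\notin I$, together with \eqref{eq:pair}, gives $\||u(z_i)|_\infty\|_p\le CN^{1/2}/K$.
Summing over $i$,
\begin{equation}\label{eq:swap}
|\E\Psi(V(\mathbf y))-\E\Psi(V(\mathbf w))|\le CN(\beta N^{1/2}/K)^{\bar p}
\le Cn^{1-\bar p/2+\gamma(1+5\bar p/2)}\le Cn^{-\gamma},
\end{equation}
because $1-\bar p/2=-10\gamma$ and $\bar p\le3$.

\emph{Step 2: remainders.}
The variables $\zeta_{j,i}=\sum_\ell\lambda_{j\ell}(w_{i,j\ell}^2-1)$, $i\ge1$, are independent copies of $Q_j(1)$.
Expanding $W_{j\ell}^2(k)$ gives
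\[
V_{j,k}(\mathbf w)-Q_j(k)=\frac1{k-1}\Bigl\{Q_j(k)-\sum_{i\le k}\zeta_{j,i}\Bigr\}.
\]
By \eqref{eq:burk}, \eqref{eq:osc} and the hypothesis on $S_{j,k}$, the variable
\[
R_{j,k}=|S_{j,k}-V_{j,k}(\mathbf y)|+\sup_{k\le t\le k+1}|Q_j(t)-V_{j,k}(\mathbf w)|
\]
satisfies $\|R_{j,k}\|_p\le Ck^{-1/2}$.
Markov's inequality and a union bound give
\[
\pr\Bigl(\max_{j\le J,\,k\in I_n}R_{j,k}>n^{-\gamma}\Bigr)\le Cn^{\gamma\bar p}K^{1-\bar p/2}\le Cn^{3\gamma-10\gamma(1-\gamma)}\le Cn^{-\gamma}.
\]
Let $A_Q=\sup_{t\in I_n}\{\bar Q(t)-c|\log(t/n)|\}$, where $t$ is real.
Outside the event just bounded, $|A(S)-A(V(\mathbf y))|\le n^{-\gamma}$ and $|A_Q-A(V(\mathbf w))|\le n^{-\gamma}+c/K$.
Combining this with \eqref{eq:smooth} and \eqref{eq:swap}, we find $\varepsilon'=O(n^{-\gamma}\log n)$ such that, for all $x$,
\begin{equation}\label{eq:levy}
\pr(A_Q\le x-\varepsilon')-Cn^{-\gamma}\le\pr\{A(S)\le x\}\le\pr(A_Q\le x+\varepsilon')+Cn^{-\gamma}.
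\end{equation}

\emph{Step 3: identification of the limit.}
By \eqref{eq:inv}, $A_Q$ has the law of $\sup_{a\le s\le1}\{\bar Q(s)+c\log s\}$, with $a=K/n$ for the first window and $a=n/N$ for the second.
In both cases $a\le n^{-\gamma}$.
The omitted supremum over $(0,a]$ has the law of $\bar H+c\log a$.
Hence Lemma~\ref{lem:law} gives, for $x\ge x_0-1$,
\[
0\le\pr(A_Q\le x)-\bar F(x)\le1-\bar F(x+c\gamma\log n)\le Cn^{-\mu c\gamma}.
\]
Insert this in \eqref{eq:levy} and use the H\"older bound.
The result follows with $\delta=\min(\gamma/6,\mu c\gamma)$.
\qed

\subsection{Proof of Lemma~\ref{lem:mom}}

(i) The difference $T_n-V_n$ is $n$ times a fixed linear combination of the Hoeffding terms of order at least three.
By \eqref{eq:ustat}, its $L^p$ norm is at most $Cn^{-1/2}$.
Next, $T_n^*-V_n^*=2(n-1)^{-1}\sum_{i<j\le n}\xi_i\xi_je_{ij}$, where
\[
e_{ij}=\{\widehat g_{n,ij}-\theta_0-g(X_i,X_j)\}-(\widehat g_{n,i}-\theta_0)-(\widehat g_{n,j}-\theta_0)+\{U_{n,q}(h)-\theta_0\}.
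\]
The first three terms are centered $U$-statistics of the remaining observations given $(X_i,X_j)$, $X_i$ and $X_j$, respectively; the first vanishes if $q=2$.
The last term is a centered $U$-statistic.
Applying \eqref{eq:ustat} conditionally and integrating gives $\|e_{ij}\|_p\le Cn^{-1/2}$.
Lemma~\ref{lem:max}, applied given the data, shows that
\[
(\E^*|T_n^*-V_n^*|^p)^{2/p}\le Cn^{-2}\sum_{i<j\le n}e_{ij}^2.
\]
Taking $L^{p/2}$ norms proves (i).

(ii) Lemma~\ref{lem:max} gives $\|\max_{n\le k\le2n}|V_k|\|_p\le C$, and (i) gives $\sum_{k\ge q}\E|T_k-V_k|^p<\infty$.

(iii) Given the data, Lemma~\ref{lem:max} yields, for $i\ge1$,
\[
\E^*\max_{2^{i-1}<k\le2^i}|V_k^*|^p\le C\{U_{2^i,2}(g^2)\}^{p/2}\le C+C|U_{2^i,2}(g^2)-\E g^2|^{p/2}.
\]
Summing over $i\le\lceil\log_2n\rceil$ proves (iii) with
\[
Z=C\sum_{k\ge q}\E^*|T_k^*-V_k^*|^p+C\sum_{i\ge1}|U_{2^i,2}(g^2)-\E g^2|^{p/2}.
\]
The first series is integrable by (i).
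The expectations in the second decay geometrically, by \eqref{eq:ustat} with $r=p/2>1$.
\qed

\subsection{Proof of Proposition~\ref{prop:limits}}

\emph{The future maximum.}
By Lemma~\ref{lem:mom}(i), Proposition~\ref{prop:window} applies to $T_k$ on the window $[m,N_m]$.
Cover the later sample sizes by the blocks $[2^im,2^{i+1}m]$ with $i\ge\gamma\log_2m-1$.
For large $m$ and $x\ge x_0$, Lemma~\ref{lem:mom}(ii) and Markov's inequality give
\[
\pr\Bigl(\sup_{k>N_m}\{T_k-c\log(k/m)\}>x\Bigr)\le\sum_{i\ge\gamma\log_2m-1}\frac C{(x_0+ci\log2)^p}\le C(\log m)^{1-p}.
\]
Since $p-1>p/2$, this proves \eqref{eq:future}.

\emph{Two replications.}
Let
\[
\widetilde F_n(x)=\pr^*\Bigl(\max_{K_n\le k\le n}\{T_k^*+c\log(k/n)\}\le x\Bigr).
\]
Take $Y_i=(X_i,\xi_i^{(1)},\xi_i^{(2)})$ and $g_b(Y_i,Y_j)=\xi_i^{(b)}\xi_j^{(b)}g(X_i,X_j)$ for $b=1,2$.
These kernels satisfy the conditions of Section~\ref{sec:window}.
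They have eigenvalues $\lambda_\ell$ and eigenfunctions $\xi^{(b)}\psi_\ell(X)$, which are orthonormal jointly in $(b,\ell)$.
Thus $Q_1$ and $Q_2$ are independent copies of $Q$.
The function $\bar F$ is therefore $F$ for the family $\{g_1\}$ and $F^2$ for the family $\{g_1,g_2\}$.

By Lemma~\ref{lem:mom}(i), Proposition~\ref{prop:window} applies to both families with $S_{b,k}=T_k^{*,b}$.
The replications are conditionally independent, so the two probabilities that it approximates are $\E\widetilde F_n(x)$ and $\E\widetilde F_n^2(x)$.
Consequently, for some $\delta>0$, all large $n$ and all $x\ge x_0-1$,
\begin{equation}\label{eq:var}
\E\{\widetilde F_n(x)-F(x)\}^2=\{\E\widetilde F_n^2(x)-F^2(x)\}-2F(x)\{\E\widetilde F_n(x)-F(x)\}\le Cn^{-\delta}.
\end{equation}
For $k<K_n$ we have $c\log(k/n)\le-c\gamma\log n$.
For the same $n$ and $x$, Lemma~\ref{lem:mom}(iii) therefore gives
\begin{equation}\label{eq:early}
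0\le\widetilde F_n(x)-F_n^*(x)\le\pr^*\Bigl(\max_{q\le k\le n}T_k^*>x+c\gamma\log n\Bigr)\le\frac{C(\log n+Z)}{(\log n)^p}.
\end{equation}

\emph{Uniformity in $n$.}
As in classical proofs of the strong law, we pass to a subsequence and use monotonicity.
Fix an integer $\nu\ge4/\delta$, and put $n_i=i^\nu$ and $\Delta_i=c\log(n_{i+1}/n_i)\le c\nu/i$.
Since $H_n^*+c\log n$ is nondecreasing in $n$,
\[
F_{n_{i+1}}^*(x-\Delta_i)\le F_n^*(x)\le F_{n_i}^*(x+\Delta_i),\qquad n_i\le n\le n_{i+1}.
\]
Let $i_0=\lfloor m^{1/\nu}\rfloor$.
For large $m$ and $x\ge x_0$, the H\"older bound and \eqref{eq:early} yield
\begin{align*}
\sup_{n\ge m}|F_n^*(x)-F(x)|\le{}&Ci_0^{-1/5}+C(\log m)^{1-p}+CZ(\log m)^{-p}\\
&+\sum_{i\ge i_0}\bigl\{|(\widetilde F_{n_i}-F)(x+\Delta_i)|+|(\widetilde F_{n_{i+1}}-F)(x-\Delta_i)|\bigr\}.
\end{align*}
The first two terms are deterministic and $O(\rho_m)$.
The third has expectation $O(\rho_m^2)$.
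By \eqref{eq:var}, the series has expectation at most $C\sum_{i\ge i_0}i^{-2}=O(\rho_m^2)$.
Markov's inequality at level $\rho_m$ proves \eqref{eq:past}.
\qed

\subsection{Proof of Theorem~\ref{thm:main}}

Choose $x_0$ with $F(x_0)=(1-\alpha)/2$, and let $C_0$ be the corresponding constant in Proposition~\ref{prop:limits}.
Put $\varepsilon_m=(2/\underline b_m)^{1/2}$.
By Lemma~\ref{lem:law}, for large $m$ there are $x_m^\pm\ge x_0$ with
\[
F(x_m^\pm)=1-\alpha\pm(C_0\rho_m+\varepsilon_m),
\]
and $x_m^\pm\to\kappa$.

An average of $B$ i.i.d.\ indicators deviates from its mean by at least $\varepsilon$ in a given direction with probability at most $e^{-2B\varepsilon^2}$ \citep{hoeffding1963}.
Apply this conditionally on the data.
For $n\ge m$, each of the events
\[
\widehat F_n(x_m^-)\ge F_n^*(x_m^-)+\varepsilon_m,\qquad
\widehat F_n(x_m^+)\le F_n^*(x_m^+)-\varepsilon_m
\]
has probability at most $e^{-2B_n\varepsilon_m^2}\le(n+1)^{-4}$.
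Their union over $n\ge m$ has probability at most $2/(3m^3)$.
Outside this union and the two events in \eqref{eq:past} with $x=x_m^\pm$, we have $\widehat F_n(x_m^-)<1-\alpha<\widehat F_n(x_m^+)$ for all $n\ge m$.
Hence
\[
E_m=\{x_m^-\le\widehat\kappa_n\le x_m^+\text{ for all }n\ge m\}
\quad\text{satisfies}\quad
\pr(E_m^c)\le2C_0\rho_m+2/(3m^3).
\]
It follows that $\sup_{n\ge m}|\widehat\kappa_n-\kappa|\to0$ in probability.
This supremum is nonincreasing in $m$, so it also tends to zero almost surely.

On $E_m$, the inequality $L_m\le x_m^-$ implies $\tau_m=\infty$, which in turn implies $L_m\le x_m^+$.
Therefore
\[
\pr(L_m\le x_m^-)-\pr(E_m^c)\le\pr(\tau_m=\infty)\le\pr(L_m\le x_m^+)+\pr(E_m^c).
\]
By \eqref{eq:future}, $|\pr(\tau_m=\infty)-(1-\alpha)|\le4C_0\rho_m+\varepsilon_m+2/(3m^3)$, which is \eqref{eq:main}.
\qed

\subsection{Proof of Theorem~\ref{thm:multi}}

Lemma~\ref{lem:law} and Proposition~\ref{prop:window} already allow finite families.
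Lemma~\ref{lem:mom}(i) holds for each $h_j/s_j$.
Parts (ii) and (iii) hold for the maxima over $j$, by summing the individual bounds.

Let $g_j$ be the second canonical function of $h_j/s_j$.
In the proof of Proposition~\ref{prop:limits}, use the $J$ kernels $g_j$ for the future maximum, and the $2J$ kernels $\xi_i^{(b)}\xi_{i'}^{(b)}g_j(X_i,X_{i'})$ for the two replications.
Their eigenfunctions satisfy
\[
\E\{\xi_1^{(b)}\psi_{j\ell}(X_1)\,\xi_1^{(b')}\psi_{j'\ell'}(X_1)\}=\one(b=b')\,\E\{\psi_{j\ell}(X_1)\psi_{j'\ell'}(X_1)\}.
\]
The two replications thus correspond to independent copies of $(Q_1,\ldots,Q_J)$, and the limits for one and two replications are again $F$ and $F^2$.
The rest of that proof, and the proof of Theorem~\ref{thm:main}, are unchanged.

Finally, \eqref{eq:past} and monotonicity of the supremum in $m$ show that $F_n^*(x)\to F(x)$ almost surely for each rational $x$.
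Since $F$ is a continuous distribution function, the convergence is uniform in $x$.
\qed

\end{document}
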